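# The hard phase has zero area: polynomial-time variable selection for every design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the regression model $Y=X\beta+z$ with standard Gaussian noise. The coordinates of $\beta$ are independent, a fraction $p^{-\vartheta}$ of them are nonzero, and the nonzeros have size $O(\sqrt{\log p})$. The selection procedures known to be both fast and optimal in this model need a structured design, such as one with a sparse Gram matrix. Here $X$ is any matrix whose columns have length at most one.

We introduce Defensive Screening (DS), a screen and clean method that runs in polynomial time. Its Hamming error per signal is at most the Bayes error of a slightly denser and noisier problem with the same design, plus $O((\log p)^{-1/30})$.

Consequently, for every design, DS attains the Bayes error per signal up to $o(1)$ outside a part of the phase space of vanishing area. It also recovers almost all signals throughout the interior of the region where this is possible. No condition is placed on the sample size, the correlations or the eigenvalues.

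## 1. Introduction

Our setting is the regression model
$$Y=X\beta+z,\qquad z\sim N(0,I_n).\tag{1.1}$$
The $n\times p$ matrix $X=(x_1,\dots,x_p)$ is observed and its columns have length at most $1$. The vector $\beta$ is sparse, and the task is to find its support.

Ji and Jin [12] studied this task for rare and weak signals. They showed that a fast screen and clean method, the UPS, recovers almost all signals wherever any method can. Their argument needs the strong correlations between columns to form a sparse graph, and they left the case of general designs open.

Without such structure the problem becomes combinatorial. Suppose, for example, that each column has three equal nonzero entries. Then $Y$ shows, with noise, which rows are covered by signals, and selection amounts to finding a planted exact cover by triples. One might expect that some design has a whole region of the phase diagram where almost full recovery is possible but no fast method achieves it. We prove that no design has such a region.

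### 1.1. Sparse signal model and Bayes risk

As in [12], the coordinates of $\beta$ are independent, with
$$\beta_j=0\ \text{ with probability }1-\varepsilon,\qquad \beta_j\sim\pi\ \text{ with probability }\varepsilon=p^{-\vartheta},\tag{1.2}$$
where $\pi$ has no mass at $0$. We take $(\varepsilon,\pi)$ as known. A procedure that selects the set $\hat{\mathcal S}$ has Hamming error per signal
$$H=\frac1{p\varepsilon}\,E\,\big|\hat{\mathcal S}\,\triangle\,\mathrm{supp}(\beta)\big|.$$
Let $H^*(X;\varepsilon,\pi,\sigma^2)\in[0,1]$ be the minimum of $H$ over all procedures, fast or not, when the noise has variance $\sigma^2$.

### 1.2. Defensive screening

DS has three steps.

- *Projection.* We discard the directions in which the signals interfere overwhelmingly. Even the Bayes rule gains almost nothing from them.
- *Screening.* We add simulated signals and noise to the data and reveal the result gradually. Each variable bets against a common forecast, which is chosen so that the total wealth can hardly grow. The wealthy variables survive.
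- *Cleaning.* Each frequent survivor is compared with a small set of rivals by a likelihood ratio.

### 1.3. Optimality of DS

Theorem 2.2 shows that, for every $X$ and every $\delta\in[(\log p)^{-1/30},1]$,
$$H^{\rm ds}\le H^*\big(X;\,p^{-\vartheta(1-\delta/4)},\,\pi,\,1+\delta\big)+C(\log p)^{-1/30}.\tag{1.3}$$
Neither $C$ nor the polynomial bound on the running time depends on $X$. In particular, (1.3) applies conditionally to random designs with unknown and arbitrarily ill-conditioned covariance.

### 1.4. Phase diagram for an arbitrary design

Let $\pi$ be the point mass at $\sqrt{2r\log p}$. The two sides of (1.3) then refer to points of the phase space $\{(\vartheta,r)\}$ at distance $O(\delta)$. Theorem 2.3 draws two conclusions for every design.

- The set of points where DS fails to attain the Bayes risk up to $o(1)$ has vanishing area.
- DS achieves almost full recovery, meaning $H\to0$, at every interior point of the region where this is possible.

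Some exceptional points are probably unavoidable. Let $X$ have i.i.d. $N(0,1/n)$ entries with $n=c\,p^{1-\vartheta_0}\log p$ and $c$ small. On the line $\vartheta=\vartheta_0$, almost full recovery is possible for large $r$ [21], but it is believed to be computationally hard [1, 7]. Our result shows that no design can widen such a line into a region.

### 1.5. Connection to recent literature

The Hamming phase diagram goes back to [8, 12]. Graphlet Screening [13] is optimal for sparse Gram matrices, and the method of [14] for Gram matrices that a linear filter makes sparse. Sharp results for orthogonal and isotropic Gaussian designs are in [3, 20]. These papers give finer error rates than ours, for special designs.

When both the design and the support are worst case, sparse regression is hard [19, 25]. The closest positive result is due to Chandrasekaran, Meka and Stavropoulos [4]. They treat every design with a random support, and obtain small *prediction* error from a sample size polynomial in the sparsity. They allow arbitrary coefficients, but do not address selection or the Bayes risk of the given design.

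We borrow several ideas. Choosing a forecast that neutralizes a pool of bets is defensive forecasting [22, 23]. The gradual Gaussian observation is that of nonlinear filtering and stochastic localization [5]. Lemmas 2.1 and 2.2 use arguments related to the pinning lemma [18] and the area theorem [17]. The cleaning step resembles stability selection [16], and its analysis follows the pattern of sharp threshold theorems [6]. What is new is the locality property in Lemma 2.2, and its use to show that a fast defensive filter extracts nearly all the information in the data.

### 1.6. Contents

Section 2 defines DS and states the results. Section 3 contains the proofs.

We write $|\cdot|$ for the Euclidean or Frobenius norm and for cardinality, $\|\cdot\|_k$ for the $L^k$ norm of a random vector, and $\preceq$ for the semidefinite order. Put $\ell=\log p$ and $d(a,b)=a\log(a/b)-a+b$. Running time counts real arithmetic operations, elementary functions, random draws and symmetric eigendecompositions.

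## 2. DS and upper bound for the Hamming distance

Fix $A\ge1$. We assume only that
$$1/A\le\vartheta\le1,\qquad \pi\text{ has at most }p^A\text{ atoms, all in }[-L,L],\qquad L=A\sqrt\ell.\tag{2.1}$$
Throughout, $p$ exceeds a threshold depending only on $A$, and $C$ denotes constants depending only on $A$. By passing to the column span, we may assume $n\le p$.

Set $\gamma=\ell^{-1/30}$, $K=\exp(\ell^{1/2})$ and $R=\exp(\ell^{9/10})$. For $\delta\in[\gamma,1]$, set
$$\sigma^2=1+\delta,\quad \kappa=\vartheta\delta/4,\quad \varepsilon_1=p^\kappa\varepsilon,\quad \omega=R^{-6/\delta},\quad H_1=H^*(X;\varepsilon_1,\pi,\sigma^2).$$
Since $\delta^2\ell\ge\ell^{14/15}$, for each fixed $c$ and large $p$ we have
$$\ell^c\le K,\qquad K^c\le R,\qquad R^6\le\omega^{-1},\qquad \omega^{-c}\le p^\kappa,\qquad \varepsilon_1\le p^{-3\kappa/\delta}.\tag{2.2}$$

### 2.1. The projection step

Let $\upsilon$ be uniform on the grid $\mathcal G=\omega\mathbb Z\cap[-L,L]$, and put
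$$\tilde\pi=(1-\ell^{-2})\pi+\ell^{-2}\upsilon,\qquad \lambda_1=\frac{-\log(1-\varepsilon_1)}{1-\ell^{-2}}.$$
Let $Q$ project onto the eigenvectors of $\lambda_1E_{\tilde\pi}[a^2]XX^\top$ with eigenvalue at most $K$, and let $v_j=Qx_j$. We replace $Y$ by $QY=\sum_j\beta_jv_j+z$, with the noise now standard Gaussian on the range of $Q$.

An *item* is a pair $i=(j,a)$, where $a$ is an atom of $\tilde\pi$. There are at most $p^{A+2}$ items. The *Poisson model at level $\lambda$* has independent counts $N_i$ with means $\nu_i=\lambda\tilde\pi(a)$. Write
$$U_\lambda=\sum_{(j,a)}N_{(j,a)}\,av_j,\qquad N_j=\sum_aN_{(j,a)}.$$
The first lemma transfers the benchmark $H_1$ to this projected model.

**Lemma 2.1 (Projection).** *There are a level $\lambda_2\in[(1-\gamma)\lambda_1,\lambda_1]$ and tests $\varphi_j$ with values in $\{0,1\}$ with the following property. Let $Y_2=U_{\lambda_2}+\sigma z$, draw $a\sim\tilde\pi$ independently, and put*
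$$\mu_j=1-E\varphi_j(Y_2+av_j),\qquad b_j=P\big(\varphi_j(Y_2)=1,\ N_j=0\big).$$
*Then $p^{-1}\sum_j(\mu_j+b_j/\lambda_2)\le H_1+C\gamma$.*

These tests appear only in the analysis.

### 2.2. The defensive filter

DS draws $\log\lambda$ once, uniformly between $\log(\lambda_1/K^3)$ and $\log(\lambda_1/K^2)$. We write $E_\lambda$ for the average over this draw; all other expectations are conditional on $\lambda$. Put $u_{(j,a)}=av_j/\sigma$ and $S=\sum_i\nu_i=p\lambda$. Then
$$|u_i|\le L,\qquad \sum_i\nu_iu_iu_i^\top\preceq I/K,\qquad \varepsilon/\omega\le\lambda\le\varepsilon_1,\qquad S\ge1.\tag{2.3}$$

Given a vector $y$, simulate $U_\lambda$ and a standard Gaussian $\tilde z$, and form
$$y^+=\big(y+U_\lambda+\sqrt\delta\,\tilde z-E[Y+U_\lambda]\big)/\sigma .$$
When $y=Y$, this is $\xi$ plus standard Gaussian noise, where
$$\xi=\sum_i(N_i-\nu_i)u_i+V,\qquad V=\sum_j(\beta_j-E\beta_j)v_j/\sigma,\qquad E|\xi|^2\le2SL^2.$$
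Add an independent Brownian bridge to $t\mapsto ty^+$ on $[0,1]$. When $y=Y$, the resulting path is $t\xi+B_t$ for a Brownian motion $B$. Let $Z_1,\dots,Z_m$ be the increments of the path over intervals of length $\Delta=1/m$.

The filter has a parameter $M=(M_{ik})$ in the convex set $\mathcal M=\{0\preceq M_{ik}\preceq I\text{ for all }i,k\}$. Let $\eta=\ell^{-1/6}$ and start from the weights $q_i=\nu_i$. At step $k$, compute the forecast and the bets
$$f_k=\Big(\eta I+\sum_iq_iM_{ik}\Big)^{-1}\sum_iq_iM_{ik}u_i,\qquad h_{ik}=M_{ik}(u_i-f_k).\tag{2.4}$$
Multiply each $q_i$ by $e^{s_{ik}}$, where
$$s_{ik}=\langle h_{ik},Z_k-\Delta f_k\rangle-\Delta|h_{ik}|^2/2,$$
and rescale the weights to sum to $S$. The output is the vector $q$ after step $m$.

The parameter is trained by simulation. Start from $M=0$ and repeat the following $T$ times.

1. Run the filter on freshly simulated data, for which $N$ and $\xi$ are known.
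2. With $e_k=\xi-f_k$, compute $G_{ik}=\Delta N_i\big(e_ke_k^\top-(\xi-u_i)(\xi-u_i)^\top\big)$.
3. Replace $M$ by the projection of $M+G/\sqrt T$ onto $\mathcal M$.

Keep one of the $T$ parameters that were run, chosen uniformly. Both $m$ and $T$ are sufficiently large fixed powers of $p$. We regard training as part of the internal randomness of the filter.

### 2.3. The sure screening property

Let $u_N=\sum_iN_iu_i$. Define the Bayes error and its mean square by
$$e_t^*=u_N-E[u_N\mid tu_N+B_t],\qquad \mathrm{mmse}(t)=\|e_t^*\|_2^2 .$$
We do not know how to compute $e_t^*$. However, at most levels $\lambda$ it is nearly a sum of separate contributions, one for each signal.

**Lemma 2.2 (Locality).** *There are nonrandom orthogonal projections $P_i(t)$ and functions $\psi_i(t)$ of $B_t$, all depending on $\lambda$, such that*
$$\sum_i\nu_iP_i(t)\preceq K^{-1/2}I,\qquad \sum_i\nu_i\|\psi_i(t)\|_2^2\le \mathrm{mmse}(t),$$
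*and the remainder $r_t=e_t^*-\sum_i(N_i-\nu_i)P_i(t)\psi_i(t)$ satisfies*
$$E_\lambda\,\frac1S\int_0^1\|r_t\|_2^2\,dt\le C\sqrt\ell\,\log\ell .$$

This lets us compare the filter with the posterior means $q_i^*=E[N_i\mid u_N+B_1]$.

**Theorem 2.1 (Screening).** *When the filter is run on $Y$,*
$$E_\lambda\,\frac1S\,E\sum_id(q_i^*,q_i)\le\ell^{6/7}.$$

Thus the filter loses only $o(\log p)$ nats per signal. Put $q_j=\sum_aq_{(j,a)}$, and define the survivors by
$$\Lambda(y)=\{j:q_j\ge1/R\}.$$
There are at most $RS$ of them.

### 2.4. The cleaning step

Let $F_j(y)=P(j\in\Lambda(y))$, where the probability is over the simulations. Put
$$\alpha_j=EF_j(Y),\qquad \alpha_j(k,a)=EF_j(Y+av_k).$$
Estimate $F_j$ at the observed $Y$, each $\alpha_j$, and each $\alpha_j(k,a)$ with $a\in\mathcal G$, by averaging $p^4$ independent runs. By Hoeffding's inequality, all estimates are accurate to $1/p$, except with probability at most $e^{-p}$.

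Call $j$ *eligible* if $\hat\alpha_j\le R^2\lambda$. Its set of *rivals* is
$$\mathcal C_j=\{j\}\cup\Big\{k:\max_{a\in\mathcal G}\hat\alpha_j(k,a)\ge\omega\Big\}.$$
The estimates $\hat\alpha$ do not depend on the observed response. In the analysis we condition on them and assume that they are accurate, which changes $H$ by a negligible amount.

**Lemma 2.3 (Separability).** *If $j$ is eligible, then $|\mathcal C_j|\le\omega^{-4}$ and*
$$P\big(F_j(Y)\ge\gamma/2,\ \ \beta_k=0\text{ for all }k\in\mathcal C_j\big)\le\gamma\varepsilon .$$

So a frequent survivor is almost always explained by a signal among its rivals, and it remains to decide which one. Define
$$\mathcal L_k(y)=\sum_a\pi(a)\,e^{a\langle v_k,y\rangle-a^2|v_k|^2/2},\qquad \rho_j(y)=\sum_{k\in\mathcal C_j\setminus\{j\}}\frac{\mathcal L_k(y)}{\mathcal L_j(y)} .$$
DS selects $j$ if and only if
$$j\text{ is eligible},\qquad \hat F_j(Y)\ge\gamma,\qquad \rho_j\Big(Y-\sum_{k\notin\mathcal C_j}(E\beta_k)v_k\Big)<1 .$$

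### 2.5. Upper bound

**Theorem 2.2.** *Assume (2.1). For every $X$ with columns of length at most $1$ and every $\delta\in[\gamma,1]$, DS runs in time $(np)^C$ and satisfies*
$$H^{\rm ds}\le H^*\big(X;\,p^{-\vartheta(1-\delta/4)},\,\pi,\,1+\delta\big)+C\gamma .$$

When $\pi$ is the point mass at $\sqrt{2r\log p}$ and the noise has unit variance, write $H^{\rm ds}(\vartheta,r)$ and $H^*(\vartheta,r)$ for the two risks.

**Theorem 2.3 (Phase diagram).**

*(a) Let $\mathcal D\subset(0,1)\times(0,\infty)$ be a compact rectangle and take $\delta=\gamma$. For large $p$, uniformly in $n$ and $X$,*
$$\iint_{\mathcal D}\big|H^{\rm ds}(\vartheta,r)-H^*(\vartheta,r)\big|\,d\vartheta\,dr\le C_{\mathcal D}(\log p)^{-1/30}.$$

*(b) For any sequence of designs, suppose that $H^*\to0$ at every point of a neighborhood of $(\vartheta,r)$. Then $H^{\rm ds}(\vartheta,r)\to0$ for every sufficiently small fixed $\delta>0$.*

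Since DS can be simulated, part (a) also shows that the Bayes risk of any given design can be approximated in polynomial time at most points of the phase space.

### 2.6. Discussion

The results have three limits. First, the Hamming distance is matched up to an additive $o(p\varepsilon)$. This determines the error per signal and the boundary of almost full recovery, but not the exponent of a vanishing error or the boundary of exact recovery. Those remain open for general designs. Second, DS uses the prior, as does the ideally tuned UPS. Third, the running time is a polynomial of high degree, so DS settles a question of tractability and is not meant for practical use.

## 3. Proofs

### 3.1. Standard facts

**(F1) Poisson calculus** [15]. Let $D_i\Phi(N)=\Phi(N+1_i)-\Phi(N)$, where $1_i$ adds one point at item $i$. Then $E[N_i\Phi(N)]=\nu_iE\Phi(N+1_i)$ (Mecke's formula), and $\partial_{\nu_i}E\Phi=ED_i\Phi$. The orthogonal chaos expansion $\Phi=\sum_{k\ge0}\Phi_k$ satisfies
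$$\Phi_1=\sum_i(N_i-\nu_i)ED_i\Phi,\qquad \|\Phi_2\|_2^2=\tfrac12\sum_{i,i'}\nu_i\nu_{i'}(ED_iD_{i'}\Phi)^2,$$
and $\sum_i\nu_i\|D_i\Phi\|_2^2=\sum_kk\|\Phi_k\|_2^2$.

**(F2) Gaussian calculus** [11]. The part of $\Phi(z)$ of Hermite degree above $d_0$ has squared norm at most $\|\nabla\Phi\|_2^2/(d_0+1)$. A polynomial of degree at most $d_0$ satisfies $\|\Phi\|_k\le k^{d_0/2}\|\Phi\|_2$ for $k\ge2$. Hypercontractivity also gives
$$\big\|E[\Phi(z+\sqrt\delta\tilde z)\mid z]\big\|_{2+\delta}\le\|\Phi(z+\sqrt\delta\tilde z)\|_2 .$$

**(F3) Information and estimation** [9, 10]. We have
$$I(N;u_N+B_1)=\tfrac12\int_0^1\mathrm{mmse}(t)\,dt,\qquad \mathrm{mmse}'(t)=-E\big|\mathrm{Cov}(u_N\mid tu_N+B_t)\big|^2 .$$
The Jacobian of the posterior mean with respect to the observation is the posterior covariance.

**(F4) Point processes** [2]. For two multivariate point processes on $[0,1]$ with conditional intensities $a_i(t)$ and $b_i(t)$, the relative entropy of the first with respect to the second is $E\int_0^1\sum_id(a_i(t),b_i(t))\,dt$. The expectation is under the first law.

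**(F5) Rosenthal's inequality.** For independent centered $W_k$ and $0\le\delta\le1$,
$$E\Big|\sum W_k\Big|^{2+\delta}\le C\Big(\sum EW_k^2\Big)^{1+\delta/2}+C\sum E|W_k|^{2+\delta}.$$

### 3.2. Proof of Lemma 2.1

Take the Poisson model at level $\lambda_1$, with unprojected data $Y^P=\sum N_{(j,a)}ax_j+\sigma z$. In each column, $N$ is the sum of independent processes with intensities $(1-\ell^{-2})\lambda_1\pi$ and $\ell^{-2}\lambda_1\upsilon$. Keep one randomly chosen point of the first process, if there is one, and let $N^\times$ count all other points. The kept points form a vector $\beta^1$ with law (1.2) at density $\varepsilon_1$.

Put $\Xi=((I-Q)Y^P,N^\times)$. Then $X\beta^1+\sigma z$ is a function of $(QY^P,\Xi)$. So is the Bayes rule $\varphi^1$ for that problem, which satisfies
$$E\sum_j\varphi^1_j\big(2\cdot1\{\beta_j^1\ne0\}-1\big)=p\varepsilon_1(1-H_1).\tag{3.1}$$

*Step 1: $\Xi$ carries little information.* The discarded eigenvalues exceed $K$ and sum to at most $p\lambda_1L^2$. The Gaussian capacity bound therefore gives
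$$I(N;(I-Q)Y^P)\le p\lambda_1L^2\log(1+K)/K.$$
The expected total of $N^\times$ is at most $n_0=2p\lambda_1\ell^{-2}$, and $n_0\ge1$. Comparison with independent geometric variables bounds its entropy by $n_0\log(e+ep^{A+2}/n_0)$. The two projections of $Y^P$ are independent given $N$, so
$$I(N;\Xi\mid QY^P)\le Cp\lambda_1/\ell .$$

*Step 2: removing $\Xi$.* Give the points independent uniform labels in $[0,1]$, and let $N^{>t}$ count those with label above $t$. Let $\bar N_i$ be the conditional mean of $N_i^{>t}$ given $QY^P$ and the points with label at most $t$. Let $\bar N_i^\Xi$ be the same mean given $\Xi$ as well. The corresponding conditional intensities are $\bar N_i/(1-t)$ and $\bar N_i^\Xi/(1-t)$.

By (F4), some $t\le\gamma$ has $E\sum_id(\bar N_i^\Xi,\bar N_i)\le Cp\lambda_1/(\ell\gamma)$. Since $d(a,b)\ge(\sqrt a-\sqrt b)^2$, the Cauchy–Schwarz inequality gives
$$E\sum_i|\bar N_i^\Xi-\bar N_i|\le Cp\lambda_1(\ell\gamma)^{-1/2}\le\gamma p\lambda_1 .$$

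Subtracting the revealed points from $QY^P$ leaves the data $Y_2$ of the Poisson model at level $\lambda_2=(1-t)\lambda_1$. The column sum $\bar N_j$ is a function of $Y_2$. Let $\varphi_j=1\{\bar N_j>1/2\}$. Then
$$\begin{aligned}E\sum_j\varphi_j(2N_j^{>t}-1)&=E\sum_j(2\bar N_j-1)_+\ \ge\ E\sum_j(2\bar N^\Xi_j-1)_+-2\gamma p\lambda_1\\&\ge E\sum_j\varphi_j^1(2N_j^{>t}-1)-2\gamma p\lambda_1\ \ge\ p\varepsilon_1(1-H_1)-4\gamma p\lambda_1 .\end{aligned}$$
The last step uses (3.1) and the fact that at most $\gamma p\lambda_1$ points are revealed on average.

By Mecke's formula, and since $E(N_j^{>t}-1)_+\le\lambda_2^2$, the left side is at most $\sum_j[\lambda_2(1-\mu_j)-b_j+\lambda_2^2]$. Divide by $p\lambda_2$ and use $\varepsilon_1\le\lambda_1\le(1+\gamma)\varepsilon_1$. ∎

### 3.3. Proof of Lemma 2.2

Fix $t>0$ and regard $e^*=e_t^*$ as a function of $N$ and $\zeta=B_t/\sqrt t$. Let $k$ be the least even integer above $(A+2)\ell$. Let $d_0=\lfloor\log K/(4\log k)\rfloor$, so that $k^{d_0/2}\le K^{1/8}$.

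Let $\psi_0$ and $\psi_i$ be the parts of $E[e^*\mid\zeta]$ and $E[D_ie^*\mid\zeta]$ of Hermite degree at most $d_0$. This gives an orthogonal decomposition
$$e^*=\psi_0+\sum_i(N_i-\nu_i)\psi_i+e^\perp .$$
With $\Gamma_i=E\psi_i\psi_i^\top$, orthogonality and (2.3) give
$$\Gamma_0+\sum_i\nu_i\Gamma_i\preceq E\,e^*e^{*\top}\preceq\mathrm{Cov}(u_N)\preceq I/K.\tag{3.2}$$
Let $P_i$ project onto the eigenvectors of $\Gamma_i$ with eigenvalue at least $K^{-1/2}$. Then $P_i\preceq K^{1/2}\Gamma_i$, so (3.2) proves the first two claims. The remainder is the orthogonal sum $r_t=w+e^\perp$, where
$$w=\psi_0+\sum_i(N_i-\nu_i)(I-P_i)\psi_i .$$

*Step 1: $w$ is small.* For a unit vector $x$, put $c_i=\langle x,(I-P_i)\psi_i\rangle$. Then $\|c_i\|_2\le K^{-1/4}$ and $\sum_i\nu_i\|c_i\|_2^2\le1/K$. By (F2),
$$\sum_i\nu_i\|c_i\|_k^b\le K^{-b/8}\qquad(b\ge2).$$
Given $\zeta$, the $k$th moment of $\sum_i(N_i-\nu_i)c_i$ is a sum over the partitions of $\{1,\dots,k\}$ without singletons. A block of size $b$ contributes the factor $\sum_i\nu_ic_i^b$. There are at most $k^k$ partitions, so Hölder's inequality gives
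$$\Big\|\sum_i(N_i-\nu_i)c_i\Big\|_k\le kK^{-1/8}.$$
Also $\|\langle x,\psi_0\rangle\|_k\le K^{-1/8}$. There are at most $e^k$ items, and hence
$$\big\|\max_i|\langle u_i,w\rangle|\big\|_2\le CLkK^{-1/8}.$$

Now $e^*=\sum_i(N_i-E[N_i\mid tu_N+B_t])u_i$, and the sum of the absolute values of these coefficients has $L^2$ norm at most $CS$. Therefore
$$\|w\|_2^2=E\langle e^*,w\rangle\le CSLkK^{-1/8}\le S.\tag{3.3}$$

*Step 2: high Hermite degrees.* Let $e^{\rm hi}$ be the part of $e^*$ of degree above $d_0$ in $\zeta$. By (F2) and (F3), $\|e^{\rm hi}\|_2^2\le-t\,\mathrm{mmse}'(t)/(d_0+1)$. Integrating by parts and using $\mathrm{mmse}\le SL^2$, we get
$$\int_0^1\|e^{\rm hi}\|_2^2\,dt\le\frac{SL^2}{d_0+1}\le CS\sqrt\ell\log\ell.\tag{3.4}$$

*Step 3: interactions between signals.* Write $e^*=e^{(0)}+e^{(1)}+e^{(\ge2)}$ for the Poisson chaos expansion at fixed $\zeta$.

Differentiate $\mathrm{mmse}(t)$ in $\lambda$. This is legitimate because the posterior mean is smooth in $\lambda$, its derivative is a posterior covariance, and $N$ has all moments. That derivative is a function of the observation, so it is orthogonal to $e^*$ and contributes nothing. Each $D_ie^*$ is also a function of the observation. Thus (F1) gives
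$$\begin{aligned}\lambda\,\partial_\lambda\mathrm{mmse}&=\sum_i\nu_i\big(\|e^*+D_ie^*\|_2^2-\|e^*\|_2^2\big)=\sum_i\nu_i\|D_ie^*\|_2^2\\&\ge\mathrm{mmse}-\|e^{(0)}\|_2^2+\|e^{(\ge2)}\|_2^2 .\end{aligned}$$
We have $\|e^{(0)}\|_2^2\le\|w\|_2^2+\|e^{\rm hi}\|_2^2$ and $\|e^\perp\|_2^2\le\|e^{\rm hi}\|_2^2+\|e^{(\ge2)}\|_2^2$. Since $S=p\lambda$, it follows that
$$\frac{\|r_t\|_2^2}{S}\le\frac{2\|w\|_2^2+2\|e^{\rm hi}\|_2^2}{S}+\frac{\partial}{\partial\log\lambda}\,\frac{\mathrm{mmse}(t)}S .$$
The ratio $\mathrm{mmse}/S$ lies in $[0,L^2]$, and $\log\lambda$ is uniform on an interval of length $\sqrt\ell$. So the last term averages to at most $L^2/\sqrt\ell$. Together with (3.3) and (3.4), this proves the lemma. ∎

### 3.4. Proof of Theorem 2.1

*Step 1: the wealth of the true signals.* The forecast (2.4) minimizes
$$\sum_iq_i(u_i-f)^\top M_{ik}(u_i-f)+\eta|f|^2 .$$
Comparison with $f=0$ gives $|f_k|^2\le SL^2/\eta$, and hence $\|e_k\|_2^2\le6SL^2/\eta$. The first-order condition is $\sum_iq_ih_{ik}=\eta f_k$, so
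$$\sum_iq_i\langle h_{ik},e_k\rangle=\eta\langle f_k,\xi-f_k\rangle\le\eta|\xi|^2/4.\tag{3.5}$$

Condition on $N$, $V$, $M$ and the earlier increments, so that $Z_k\sim N(\Delta\xi,\Delta I)$. Jensen's inequality, Hoeffding's lemma and (3.5) bound the conditional mean of the logarithm of the rescaling factor:
$$E\log\sum_i\frac{q_i}Se^{s_{ik}}\le\log\sum_i\frac{q_i}Se^{\Delta\langle h_{ik},e_k\rangle}\le\frac{\Delta\eta|\xi|^2}{4S}+\frac{\Delta^2}2\max_i\langle h_{ik},e_k\rangle^2 .$$
Next, $u_i-f_k=e_k-(\xi-u_i)$ and $M_{ik}^2\preceq M_{ik}$. So the conditional mean of $s_{ik}$ is
$$\Delta\big(\langle h_{ik},e_k\rangle-\tfrac12|h_{ik}|^2\big)\ge\tfrac\Delta2\big(e_k^\top M_{ik}e_k-(\xi-u_i)^\top M_{ik}(\xi-u_i)\big).$$

Multiply by $N_i$ and sum over $i$ and $k$. Mecke's formula gives $E[\sum_iN_i|\xi|^2]\le3S^2L^2$. The second-order terms total at most $\Delta p^C$ in expectation, which is at most $1$ by the choice of $m$. Thus the final weights satisfy
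$$E\sum_iN_i\log(q_i/\nu_i)\ge\tfrac12E\langle M,G\rangle-\eta SL^2-1.\tag{3.6}$$

*Step 2: training.* We use the online gradient argument of [24]. For any fixed $\bar P\in\mathcal M$, one training step increases $|M-\bar P|^2$ by at most $2\langle M-\bar P,G\rangle/\sqrt T+|G|^2/T$. Sum over the steps and take expectations. For the retained $M$ and a fresh run, this gives
$$E\langle\bar P-M,G\rangle\le\frac{|\bar P|^2+\sup_{M}E|G|^2}{2\sqrt T}\le1,\tag{3.7}$$
because the numerator is at most a fixed power of $p$. We take $\bar P_{ik}$ to be the average of $P_i(t)$ over the $k$th time interval.

*Step 3: the bets $\bar P$ win against every forecast.* Let $t$ lie in the $k$th interval. The vector $e_k-u_N$ is a function of $V$, $M$ and the path up to time $t$. Given these, the posterior of $N$ depends only on $tu_N+B_t$. Hence $\mathrm{mmse}(t)=E\langle e_t^*,e_k\rangle$, and Lemma 2.2 gives
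$$\mathrm{mmse}(t)=\sum_iEN_i\langle\psi_i,P_ie_k\rangle-\sum_i\nu_iE\langle\psi_i,P_ie_k\rangle+E\langle r_t,e_k\rangle .$$
Since $\psi_i$ is independent of $N$, the first sum is at most $\frac12\mathrm{mmse}(t)+\frac12\sum_iEN_i|P_ie_k|^2$. By the Cauchy–Schwarz inequality, the second is at most $K^{-1/4}L\sqrt S\,\|e_k\|_2$ in absolute value. Therefore
$$\sum_iEN_i|P_ie_k|^2\ge\mathrm{mmse}(t)-2L\sqrt{6S/\eta}\,\big(K^{-1/4}L\sqrt S+\|r_t\|_2\big).$$
By Mecke's formula,
$$\sum_iEN_i|P_i(\xi-u_i)|^2=\sum_i\nu_iE|P_i\xi|^2\le2K^{-1/2}SL^2 .$$
The difference of the two left sides, integrated over $t$, is $E\langle\bar P,G\rangle$. Combining this with (3.6), (3.7), (F3) and Lemma 2.2, we obtain
$$E_\lambda\frac1S\Big[I(N;u_N+B_1)-E\sum_iN_i\log\frac{q_i}{\nu_i}\Big]\le C\eta\ell+C\sqrt{\frac{\ell^{3/2}\log\ell}{\eta}}\le\ell^{6/7}.\tag{3.8}$$

*Step 4: comparison with the posterior.* A law with mean $b$ has relative entropy at least $d(b,\nu)$ with respect to Poisson$(\nu)$. Since the $N_i$ are independent,
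$$I(N;u_N+B_1)\ge\sum_iI(N_i;u_N+B_1)\ge E\sum_iq_i^*\log(q_i^*/\nu_i).$$
The output $q$ is conditionally independent of $N$ given $u_N+B_1$, so $N_i$ may be replaced by $q_i^*$ in (3.8). Finally, $\sum_iq_i=S=E\sum_iq_i^*$. The bracket in (3.8) is therefore at least $E\sum_id(q_i^*,q_i)$. ∎

### 3.5. Proof of Lemma 2.3

Drop the subscript $j$. Eligibility gives $\alpha\le2R^2\lambda\le\omega/4$. For $i=(k,a)$, write $D_iF(y)=F(y+av_k)-F(y)$. Apply (F1) to the function $P(j\in\Lambda(y)\mid N)$, which takes values in $[0,1]$. For every $y$, this gives
$$\sum_i\nu_i(D_iF(y))^2+\tfrac12\sum_{i,i'}\nu_i\nu_{i'}(D_iD_{i'}F(y))^2\le F(y).\tag{3.9}$$
Let $F^\circ$ be defined like $F$, but without adding $\sqrt\delta\tilde z$. It also satisfies (3.9), and $F(y)=EF^\circ(y+\sqrt\delta\tilde z)$.

*The rivals.* By (3.9) and Jensen's inequality, $\sum_{k,a}\nu_{(k,a)}(\alpha(k,a)-\alpha)^2\le\alpha$. Each rival $k\ne j$ has a grid point $a$ with $\alpha(k,a)-\alpha\ge\omega/4$ and $\nu_{(k,a)}\ge\lambda\omega/(3L\ell^2)$. Hence
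$$|\mathcal C|\le1+CR^2L\ell^2\omega^{-3}\le\omega^{-4}.$$
The function $\alpha(k,\cdot)$ is $1$-Lipschitz, because $Y$ contains standard Gaussian noise. So
$$\alpha(k,a)\le3\omega\qquad\text{for all }k\notin\mathcal C\text{ and }|a|\le L.\tag{3.10}$$

*Decomposition.* For fixed $z$, the Hoeffding decomposition in $\beta$ reads
$$F(Y)=F^{(0)}(z)+\sum_kF^{(1)}_k+F^{(\ge2)},\qquad F^{(1)}_k=g_{k,\beta_k}(z)-\varepsilon\sum_a\pi(a)g_{k,a}(z).$$
Here $g_{k,a}(z)=E[D_{(k,a)}F(Y)\mid\beta_k=0,z]\in[-1,1]$ and $g_{k,0}=0$. Below we use $\pi\le2\tilde\pi$, and the fact that conditioning on $\beta_k=0$ at most doubles the expectation of a nonnegative variable.

*Order zero.* Since $0\le F^\circ\le1$, (F2) gives $E(F^{(0)})^{2+\delta}\le\alpha^{1+\delta/2}$.

*Order one.* By (3.9),
$$\varepsilon\sum_{k,a}\pi(a)g_{k,a}(z)^2\le4(\varepsilon/\lambda)F^{(0)}(z).$$
Define $g^\circ_{k,a}$ from $F^\circ$ as $g_{k,a}$ was defined from $F$, with the noise $z+\sqrt\delta\tilde z$ in place of $z$. Then $g_{k,a}=E[g^\circ_{k,a}\mid z]$, and (3.9) gives $\varepsilon\sum_{k,a}\pi(a)\|g^\circ_{k,a}\|_2^2\le4\varepsilon\alpha/\lambda$.

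For $k\notin\mathcal C$, (3.10) gives $\|g^\circ_{k,a}\|_2^2\le2(\alpha(k,a)+\alpha)\le8\omega$. Apply (F5) given $z$, then (F2), and use $\varepsilon/\lambda\le\omega$. The result is
$$E\Big|\sum_{k\notin\mathcal C}F_k^{(1)}\Big|^{2+\delta}\le C\omega^{\delta/2}\,\varepsilon\alpha/\lambda .$$

*Higher orders.* For any function $\Phi$, we have $\mathrm{Var}\,\Phi(\beta_k)\le\varepsilon\sum_a\pi(a)(\Phi(a)-\Phi(0))^2$. Apply this in each pair of coordinates and use (3.9):
$$\|F^{(\ge2)}\|_2^2\le C\varepsilon^2\sum_{k<k'}\sum_{a,a'}\pi(a)\pi(a')\,\|D_{(k,a)}D_{(k',a')}F(Y)\|_2^2\le C(\varepsilon/\lambda)^2\alpha .$$

*Conclusion.* If $\beta$ vanishes on $\mathcal C$, then $|\sum_{k\in\mathcal C}F_k^{(1)}|\le\varepsilon|\mathcal C|\le\gamma/8$. So $F(Y)\ge\gamma/2$ forces one of the other three terms to be at least $\gamma/8$. By Markov's inequality, the probability in the lemma is at most
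$$C\gamma^{-3}R^2\varepsilon\,\big[(\lambda/\varepsilon)\,\alpha^{\delta/2}+\omega^{\delta/2}\big].$$
Here $\omega^{\delta/2}=R^{-3}$. By (2.2), $(\lambda/\varepsilon)\alpha^{\delta/2}\le2Rp^{\kappa-3\kappa/2}\le R^{-3}$ as well. The bound is therefore at most $\gamma\varepsilon$. ∎

### 3.6. Proof of Theorem 2.2

DS makes polynomially many runs of a filter of polynomial cost, which gives the time bound.

Since $\sum_j\alpha_j\le Rp\lambda$, at most $2p/R$ variables are ineligible. They contribute at most $2/R$ to $H$.

Fix an eligible $j$, and write $\mathcal C=\mathcal C_j$ and $\rho=\rho_j$. Let $\mathcal E=\{\hat F_j(Y)\ge\gamma\}$, and let $\chi$ indicate that $j$ is selected. For $k\in\mathcal C$, let $E_k$ denote expectation given that $\beta_k$ is the only nonzero coordinate in $\mathcal C$. Under $E_k$, the cleaning step evaluates $\rho$ at $y+W$, where
$$y=av_k+z,\quad a\sim\pi,\qquad W=\sum_{k'\notin\mathcal C}(\beta_{k'}-E\beta_{k'})v_{k'}.$$
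The vector $y$ is independent of $W$ and has density $\mathcal L_k$ with respect to the standard Gaussian law. Hence $\sum_{k\in\mathcal C\setminus\{j\}}E_k\chi=E_j[\chi\rho(y)]$.

*Step 1: the error of DS.* Two or more signals fall in $\mathcal C$ with probability at most $\varepsilon^2|\mathcal C|^2\le\gamma\varepsilon$. Lemma 2.3 covers the case of none. So
$$\varepsilon^{-1}P(\text{error at }j)\le E_j[1-\chi+\chi\rho(y)]+C\gamma .$$
Let $\mathcal W=\{L|\langle v_k,W\rangle|\le\gamma\text{ for all }k\in\mathcal C\}$. By the definition of $Q$, each $\langle v_k,W\rangle$ has variance at most $2Kp^{-\kappa}$. Chebyshev's inequality and (2.2) give
$$E_j[(1+\rho(y))1_{\mathcal W^c}]=|\mathcal C|\,P(\mathcal W^c)\le\gamma .$$
On $\mathcal W$, the ratio $\rho(y+W)/\rho(y)$ lies in $[e^{-2\gamma},e^{2\gamma}]$. Thus $1-\chi+\chi\rho(y)\le e^{2\gamma}\min(1,\rho(y))$ on $\mathcal W\cap\mathcal E$.

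Take the test of Lemma 2.1 and put $\bar\varphi(y)=E\varphi_j(y+U_{\lambda_2}+\sqrt\delta\tilde z)\in[0,1]$. Pointwise,
$$1_{\mathcal E^c}+1_{\mathcal E}\min(1,\rho)\le1-\bar\varphi+\bar\varphi\rho+\bar\varphi1_{\mathcal E^c}.$$
Therefore
$$\varepsilon^{-1}P(\text{error at }j)\le E_j[1-\bar\varphi+\bar\varphi\rho]+E_j[\bar\varphi1_{\mathcal E^c}]+C\gamma.\tag{3.11}$$

*Step 2: the benchmark pays the first term.* Since $\tilde\pi\ge(1-\ell^{-2})\pi$, we have $\mu_j\ge(1-\ell^{-2})E_j[1-\bar\varphi]$. To bound $b_j$, restrict to the event that $\mathcal C$ contains exactly one Poisson point and that this point is not in column $j$. Mecke's formula gives
$$\frac{b_j}{\lambda_2}\ge\sum_{k\in\mathcal C\setminus\{j\}}\Big((1-\ell^{-2})E_k\bar\varphi-\lambda_2|\mathcal C|\Big)\ge(1-\ell^{-2})E_j[\bar\varphi\rho]-\gamma .$$
By Lemma 2.1, the first terms in (3.11) sum to at most $p(H_1+C\gamma)$.

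*Step 3: screening keeps what the benchmark finds.* Write $U_{\lambda_2}=U_\lambda+U'$ with $U'$ independent of $U_\lambda$. Make a fresh run $\Lambda=\Lambda(Y)$ that uses the same $U_\lambda$ and $\tilde z$ as $\varphi_j$. On $\mathcal E^c$ we have $F_j(Y)\le2\gamma$, except with probability $e^{-p}$. So
$$E_j[\bar\varphi1_{\mathcal E^c}]\le E_j[\varphi_j1\{j\notin\Lambda\}]+3\gamma .$$

In the last expectation, replace $a\sim\pi$ by $a\sim\tilde\pi$, and replace the signals outside $\mathcal C$ by a full draw from (1.2). This changes it by at most $\ell^{-2}+\varepsilon|\mathcal C|\le\gamma$. The signal $av_j$ now acts exactly as one extra point of $N$. By Mecke's formula,
$$\frac1p\sum_{j\text{ eligible}}E_j[\bar\varphi1_{\mathcal E^c}]\le\frac1SE\sum_jN_j\varphi_j1\{q_j<1/R\}+4\gamma .$$
On the right, $q$ is the output of the filter on $Y$, and $\varphi_j$ is evaluated at $U_\lambda+U'+z+\sqrt\delta\tilde z$. Both are conditionally independent of $N$ given $u_N+B_1$. So we may replace $N_j$ by $q_j^*=\sum_aq^*_{(j,a)}$.

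Lemma 2.1 gives $E\sum_j\varphi_j\le\sum_j(b_j+\lambda_2)\le3K^3S$. The terms with $q_j^*<K^{-4}$ therefore contribute at most $3/K$.

If $q_j^*\ge K^{-4}$ and $q_j<1/R$, then $d(q_j^*,q_j)\ge q_j^*\ell^{9/10}/2$. By the log-sum inequality and Theorem 2.1, these terms contribute at most $2\ell^{6/7-9/10}\le2\gamma$ on average over $\lambda$.

Summing (3.11) over $j$ and averaging over $\lambda$ gives $H^{\rm ds}\le H_1+C\gamma$. ∎

### 3.7. Proof of Theorem 2.3

Let $\Psi(\vartheta,r)=((1-\delta/4)\vartheta,\ r/(1+\delta))$. After rescaling the noise, Theorem 2.2 gives
$$H^*\le H^{\rm ds}\le H^*\circ\Psi+C\gamma$$
uniformly on compact sets. This proves (b).

The map $\Psi$ is linear and within $O(\delta)$ of the identity, and $0\le H^*\le1$. A change of variables therefore gives $\iint_{\mathcal D}H^*\circ\Psi\le\iint_{\mathcal D}H^*+C_{\mathcal D}\delta$. Taking $\delta=\gamma$ proves (a). ∎

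## References

1. Bandeira, A. S., El Alaoui, A., Hopkins, S. B., Schramm, T., Wein, A. S. and Zadik, I. (2022). The Franz–Parisi criterion and computational trade-offs in high dimensional statistics. arXiv:2205.09727.
2. Brémaud, P. (1981). *Point Processes and Queues.* Springer.
3. Butucea, C., Ndaoud, M., Stepanova, N. A. and Tsybakov, A. B. (2018). Variable selection with Hamming loss. *Ann. Statist.* 46.
4. Chandrasekaran, G., Meka, R. and Stavropoulos, K. (2025). Sparse linear regression is easy on random supports. arXiv:2511.06211.
5. Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geom. Funct. Anal.* 23.
6. Friedgut, E. (1999). Sharp thresholds of graph properties, and the $k$-SAT problem. With an appendix by J. Bourgain. *J. Amer. Math. Soc.* 12.
7. Gamarnik, D. and Zadik, I. (2017). Sparse high-dimensional linear regression. Algorithmic barriers and a local search algorithm. arXiv:1711.04952.
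8. Genovese, C., Jin, J., Wasserman, L. and Yao, Z. (2012). A comparison of the lasso and marginal regression. *J. Mach. Learn. Res.* 13.
9. Guo, D., Shamai, S. and Verdú, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory* 51.
10. Payaró, M. and Palomar, D. P. (2009). Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels. *IEEE Trans. Inform. Theory* 55.
11. Janson, S. (1997). *Gaussian Hilbert Spaces.* Cambridge Univ. Press.
12. Ji, P. and Jin, J. (2012). UPS delivers optimal phase diagram in high-dimensional variable selection. *Ann. Statist.* 40, 73–103.
13. Jin, J., Zhang, C.-H. and Zhang, Q. (2014). Optimality of graphlet screening in high dimensional variable selection. *J. Mach. Learn. Res.* 15.
14. Ke, Z. T., Jin, J. and Fan, J. (2014). Covariate assisted screening and estimation. *Ann. Statist.* 42.
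15. Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process.* Cambridge Univ. Press.
16. Meinshausen, N. and Bühlmann, P. (2010). Stability selection. *J. R. Stat. Soc. Ser. B* 72.
17. Méasson, C., Montanari, A. and Urbanke, R. (2008). Maxwell construction: the hidden bridge between iterative and maximum a posteriori decoding. *IEEE Trans. Inform. Theory* 54.
18. Montanari, A. (2008). Estimating random variables from random sparse observations. *Eur. Trans. Telecommun.* 19.
19. Natarajan, B. K. (1995). Sparse approximate solutions to linear systems. *SIAM J. Comput.* 24.
20. Ndaoud, M. and Tsybakov, A. B. (2020). Optimal variable selection and adaptive noisy compressed sensing. *IEEE Trans. Inform. Theory* 66.
21. Reeves, G., Xu, J. and Zadik, I. (2019). The all-or-nothing phenomenon in sparse linear regression. arXiv:1903.05046.
22. Vovk, V. (2007). Defensive forecasting for optimal prediction with expert advice. arXiv:0708.1503.
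23. Vovk, V., Takemura, A. and Shafer, G. (2005). Defensive forecasting. *AISTATS.*
24. Zinkevich, M. (2003). Online convex programming and generalized infinitesimal gradient ascent. *ICML.*
25. Zhang, Y., Wainwright, M. J. and Jordan, M. I. (2014). Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. *COLT.*
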